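# Optimal rates and sharp Diophantine thresholds for multivariate lacunary sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löbbe proved a central limit theorem for lacunary sums $\sum_{n\le N}f(M_nx)$ on the $d$-dimensional torus. Its error is $O(N^{-\min(1/8,(1-\beta)/5)}\log N)$ when the associated two-term Diophantine equations have $O(N^\beta)$ solutions. We improve the exponent to $\min(1/2,1-\beta)$ and show that this is optimal for every $\beta$ and $d$. We also prove the law of the iterated logarithm with $O(N/(\log N)^\gamma)$ solutions for some $\gamma<1$, where earlier results required $\gamma>1$. For trigonometric polynomials of degree $D$ in one variable, the exact threshold is $\gamma=1-1/D$. This confirms a conjecture of Aistleitner, Frühwirth and Prochno.

## 1. Introduction

### Setting

Let $\mathbb P$ be Lebesgue measure on $\mathbb T^d$. Write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the corresponding operator norm. Let $M_1,M_2,\dots$ be non-singular integer $d\times d$ matrices, and put $A_n=M_n^T$. We assume throughout that, for some $q>1$ and $b>0$,
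$$|A_{n+k}j|\ge q^k\|A_n\|\qquad\big(n\ge1,\ j\in\mathbb Z^d\setminus\{0\},\ k\ge b\log(2|j|)\big).\tag{1}$$
The gap condition of Löbbe [9] demands this for all $k\ge\log_q|j|$, so it implies (1). For $d=1$, so does Hadamard's condition $M_{n+1}\ge qM_n>0$.

Let $\mathcal F$ be the class of real measurable functions on $\mathbb T^d$ with mean zero and
$$\|f\|_{\mathcal F}=\sup|f|+\sup_j|\hat f(j)|\prod_{i=1}^d\max(1,|j_i|)<\infty .$$
It contains every mean-zero function of bounded Hardy–Krause variation [13]. "Polynomial" means trigonometric polynomial, and its degree is the largest $|j|$ in its spectrum. Put
$$S_I(f)=\sum_{n\in I}f(M_nx),\qquad S_N=S_N(f)=S_{[1,N]}(f),\qquad\sigma_N=\|S_N\|_2,$$
$$\Delta_N=\sup_u|\mathbb P(S_N\le u\sigma_N)-\Phi(u)|,\qquad\phi_N=\sqrt{2N\log\log N},$$
where $\Phi$ is the standard normal distribution function.

Consider the pairs $n,n'\le N$ for which
$$A_nj+A_{n'}j'=\nu\quad\text{for some }j,j'\in\mathbb Z^d\text{ with }1\le|j|,|j'|\le G.$$
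Let $L(N,G)$ be the largest number of such pairs over all $\nu\neq0$. Let $L_0(N,G)$ be the number of such pairs with $\nu=0$ and $n\ne n'$. We use two conditions, each required for every fixed $G$:
$$(L_\gamma):\ \ L(N,G)=O\big(N/(\log N)^\gamma\big),\qquad\qquad (Z):\ \ L_0(N,G)=o(N).$$

### Previous results

**Central limit theorem.** Let $f$ have bounded variation and suppose $\sigma_N^2\gg N$. For $d=1$, Aistleitner and Berkes [2] proved that $\Delta_N\to0$ if $L(N,G)=o(N)$ for every $G$. Löbbe [9, Theorem 1.1] extended this to all $d$. He also showed that $L(N,dN)=O(N^\beta)$ with $0<\beta<1$ implies, for large $N$,
$$\Delta_N\ll\frac{d^{1/5}(\log N)^{3/5}+\log d\,\log N}{N^{\min(1/8,(1-\beta)/5)}}.\tag{2}$$
I know of no better rate under such hypotheses, even for $d=1$. Rates for special systems go back at least to Gaposhkin [7], and the rate $N^{-1/2}$ is known in stationary cases such as $M_n=2^n$ (see [8]). The recent paper [4] determines the range in which the tails are asymptotically Gaussian.

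**Law of the iterated logarithm (LIL).** The LIL for $S_N$ and, under $(Z)$, for the discrepancy is known under $(L_\gamma)$ with $\gamma>1$. This is due to Aistleitner [1] and Aistleitner, Fukuyama and Furuya [5] for $d=1$, and to Löbbe [9] for all $d$.

Aistleitner, Frühwirth and Prochno [3] showed that for each $\gamma<1$ the LIL fails for some polynomial and some sequence satisfying $(L_\gamma)$. These results leave $\gamma=1$ open. The authors of [3] conjectured that the optimal exponent is $1/2$ for polynomials of degree 2, and is some $c(D)\nearrow1$ for degree at most $D$.

### New results

**Theorem 1.** *Let $f\in\mathcal F$, $N\ge2$ and $\sigma_N^2\ge c_0N$, where $c_0>0$.*

*(a) With $\mathcal L_N=\max_{1\le G\le N}G^{-1/2}L(N,G)$,*
$$\Delta_N\ll\frac{\mathcal L_N}{N}+\frac{(\log N)^{5d+4}}{\sqrt N}.$$

*(b) If $f$ is a polynomial of degree $D$, then*
$$\Delta_N\ll\frac{L(N,D)}N+\frac1{\sqrt N}.$$

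*The constants depend only on $d,q,b,c_0,\|f\|_{\mathcal F}$ and, in (b), on $D$.*

Under the hypotheses of (2), this gives $\Delta_N\ll N^{\beta-1}+N^{-1/2}(\log N)^{5d+4}$. Part (a) also contains the qualitative theorems of [2, 9], as shown at the end of Section 4.

**Theorem 2.**

*(a) Let $f\in\mathcal F$ and $\sigma_N^2\ge c_0N$ for large $N$. There is $\gamma<1$, depending only on $d,q,b,c_0,\|f\|_{\mathcal F}$, such that $(L_\gamma)$ implies*
$$\limsup_{N\to\infty}\frac{\pm S_N}{\sqrt{2\sigma_N^2\log\log N}}=1\quad\text{a.e.}$$
*In particular, $(L_1)$ suffices for every such $f$.*

*(b) Let $d=1$ and $M_{n+1}\ge qM_n>0$. Let $f\in\mathcal F$ be a polynomial of degree at most $D$, where $D\ge2$. If $(Z)$ and $(L_\gamma)$ hold with $0<\gamma<1$, then*
$$\|f\|_2\le\limsup_{N\to\infty}\frac{|S_N|}{\phi_N}\le\|f\|_2\sqrt{\max\{1,(1-\gamma)D\}}\quad\text{a.e.}$$
*In particular, the classical LIL holds when $\gamma=1-1/D$.*

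*(c) There is $\gamma=\gamma(d,q,b)<1$ such that $(Z)$ and $(L_\gamma)$ imply $\limsup N\mathcal D_N/\phi_N=1/2$ a.e. Here $\mathcal D_N$ is the discrepancy or the star discrepancy of $M_1x,\dots,M_Nx$ modulo one.*

**Theorem 3 (sharpness).**

*(a) Let $d\ge1$, $0<\beta<1$ and $f(x)=\cos2\pi x_1+\cos4\pi x_1$. There is a Hadamard sequence $(m_n)$ such that $M_n=m_n\mathrm{Id}$ satisfies*
$$L(N,dN)\ll N^\beta,\qquad\sigma_N^2\sim N,\qquad\Delta_N\gg N^{-\min(1/2,1-\beta)}.$$

*(b) Let $d=1$, $D\ge2$, $f(x)=\sum_{j=1}^D\cos2\pi jx$, $0<\gamma<1-1/D$ and $\lambda<\sqrt{(1-\gamma)D}$. There is a Hadamard sequence satisfying $(L_\gamma)$ and $L_0(N,G)=O(\log^2N)$ for every $G$, such that $\limsup|S_N|/\phi_N\ge\lambda\|f\|_2$ a.e.*

Thus $c(D)=1-1/D$, and the endpoint is admissible. I do not know whether the logarithm in Theorem 1(a) can be removed. Unlike [9], we do not track how the constants depend on $d$.

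The martingale inequality used in [2, 9] takes a fifth root of the error. We avoid it by using a Riesz product, as in Salem and Zygmund [11], from which all products of adjacent factors are deleted. The main new estimate, Lemma 6, shows that this product is almost uncorrelated with functions of the quadratic variation.

## 2. A Riesz product without adjacent factors

In Sections 2 and 3 all implied constants are absolute. Put $e_\nu(x)=e^{2\pi i\nu\cdot x}$. Let $\mathcal A$ be the Wiener algebra, with the submultiplicative norm $\|g\|_{\mathcal A}=\sum_\nu|\hat g(\nu)|\ge\|g\|_\infty$. The symbols $\mathbf P,\mathbf E$ refer to auxiliary randomness.

Let $m\ge1$ be an integer. Real mean-zero polynomials $U_1,\dots,U_K$ are called *$m$-separated* if
$$|\mu|\ge(m+1)|\mu'|\quad\text{whenever }\hat U_k(\mu)\ne0,\ \hat U_l(\mu')\neq0\text{ and }k\ge l+2.$$
Fix such polynomials with $\|U_k\|_{\mathcal A}\le a$. Call $E\subset\{1,\dots,K\}$ *sparse* if it contains no two consecutive integers. For $z\in\mathbb C$ put
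$$S=\sum_kU_k,\qquad V=\sum_{|k-l|\le1}U_kU_l,\qquad\Pi_z=\sum_{E\text{ sparse}}\ \prod_{k\in E}zU_k .$$
In a product over a non-empty sparse set, the largest frequency exceeds the sum of the norms of the others. Hence
$$\mathbb E\Pi_z=1,\qquad\mathbb EV=\mathbb ES^2 .$$

**Lemma 4.** *If $|z|a\le1/4$, then*
$$e^{zS}=\Pi_z\exp(z^2V/2+\rho_z),\qquad\|\rho_z\|_{\mathcal A}\ll K|z|^3a^3 .$$
*For real $z$, the function $\rho_z$ is real and $\Pi_z>0$.*

*Proof.* Let $P_k$ be the sum defining $\Pi_z$, restricted to $E\subset\{1,\dots,k\}$, with $P_0=P_{-1}=1$. Then $P_k=P_{k-1}+zU_kP_{k-2}$.

Define $r_0=0$ and $r_k=zU_k/(1+r_{k-1})$ in $\mathcal A$. Induction gives $\|r_k\|_{\mathcal A}\le2|z|a\le1/2$ and $P_k=(1+r_k)P_{k-1}$. With $U_0=0$, power series expansion in $\mathcal A$ gives
$$\log(1+r_k)=zU_k-z^2U_kU_{k-1}-\tfrac12z^2U_k^2+O(|z|^3a^3).$$
Sum over $k$. ∎

For a finite set $Q\subset\mathbb Z^d$, let $mQ=Q+\dots+Q$ be the $m$-fold sumset.

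**Lemma 5.** *If $\kappa=4m|z|a\le1$, then*
$$\sum_{\nu\in Q}\big|\widehat{(\Pi_z-1)}(\nu)\big|\le\kappa\,|mQ|^{1/m}.$$

*Proof.* We consider only indices with $U_k\ne0$. Choose independent frequencies $\mu_k$ with $\mathbf P(\mu_k=\mu)=|\hat U_k(\mu)|/\|U_k\|_{\mathcal A}$, and write $\mu_E=\sum_{k\in E}\mu_k$.

Independently choose fair bits $\epsilon_1,\dots,\epsilon_{K+1}$, and let $\mathcal T$ be the set of those indices $k$ with $\epsilon_k=1$ and $\epsilon_{k+1}=0$. Then $\mathcal T$ is sparse, and $\mathbf P(E\subset\mathcal T)=4^{-|E|}$ for sparse $E$. The sum in the lemma is therefore at most
$$\sum_{E\ne\emptyset\text{ sparse}}(|z|a)^{|E|}\,\mathbf P(\mu_E\in Q)=\mathbf E\sum_{\substack{\emptyset\ne E\subset\mathcal T\\ \mu_E\in Q}}(\kappa/m)^{|E|}\le\kappa\,\mathbf EY,$$
where
$$Y=\sum_{E\subset\mathcal T,\ \mu_E\in Q}m^{-|E|}.$$

Expand $Y^m$ over tuples $(E_1,\dots,E_m)$ and group the tuples by the vector $c_k=\#\{i:k\in E_i\}$, $k\in\mathcal T$. Each vector receives total weight at most $\prod_k\binom m{c_k}m^{-c_k}\le1$. Each vector that occurs satisfies $\sum c_k\mu_k\in mQ$.

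Distinct vectors give distinct sums. Indeed, if $k$ is the last index at which $c$ and $c'$ differ, then
$$\Big|\sum_l(c_l-c_l')\mu_l\Big|\ge|\mu_k|\Big(1-m\sum_{i=1}^{K}(m+1)^{-i}\Big)>0 .$$
Hence $Y^m\le|mQ|$. ∎

**Lemma 6.** *Let $\kappa=4m|z|a\le1$ and $\eta=\sqrt{\log(m+1)/m}$. For $g\in\mathcal A$ and real $h\in\mathcal A$,*
$$\big|\mathbb E[(\Pi_z-1)\,g\,e^{ih}]\big|\le\kappa\,\|g\|_{\mathcal A}\exp(3\eta\|h\|_{\mathcal A}).$$

*Proof.* By linearity we may take $g=e_{\nu_0}$. The case $h=0$ is Lemma 5 with $|Q|=1$, so let $w=\|h\|_{\mathcal A}>0$. We sample characters, in the spirit of Maurey's empirical method.

Let $\xi_1,\xi_2,\dots$ be independent random functions, each equal to $i\hat h(\nu)e_\nu/|\hat h(\nu)|$ with probability $|\hat h(\nu)|/w$. Then $|\xi_l|=1$ and $\mathbf E\xi_l=ih/w$. Let $R$ be an independent Poisson variable with mean $w/\eta$, and put
$$J=e_{\nu_0}\prod_{l=1}^R(1+\eta\xi_l).$$
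Then $\mathbf EJ=e_{\nu_0}e^{ih}$.

The spectrum of $J$ lies in a translate $Q$ of the set of subset sums of $R$ vectors, so $|mQ|\le(m+1)^R$. Since $|\hat J|\le\|J\|_1$, Lemma 5 applied to $-Q$ gives
$$|\mathbb E[(\Pi_z-1)J]|\le\kappa e^{\eta^2R}\|J\|_1 .$$

For each $x$, the mean $\mathbf E\xi_l(x)$ is purely imaginary. So Cauchy–Schwarz gives $\mathbf E|1+\eta\xi_l(x)|\le(1+\eta^2)^{1/2}\le e^{\eta^2/2}$. As $\eta^2\le\log2$, it follows that
$$\mathbf E\big[e^{\eta^2R}|J(x)|\big]\le\exp\Big(\frac w\eta\big(e^{3\eta^2/2}-1\big)\Big)\le e^{3\eta w}.$$
Fubini's theorem finishes the proof. ∎

## 3. A Berry–Esseen inequality

**Proposition 7.** *Suppose that $\mathbb ES^2=1$ and that $B=3Ka^2$ satisfies*
$$12B\sqrt{\log(m+1)/m}\le1 .\tag{3}$$
*Then $\sup_u|\mathbb P(S\le u)-\Phi(u)|\ll\operatorname{Var}V+ma$.*

*Proof.* Put $\delta=\operatorname{Var}V$. We have $1=\mathbb EV\le\|V\|_{\mathcal A}\le B$, and so $B\le m$ by (3).

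Let $T=c/(ma)$ with a small absolute constant $c>0$. We may assume $T\ge1$. For $z=it$ with $0\le t\le T$, Lemmas 4 and 6 apply, and $\rho=\rho_{it}$ satisfies
$$\|\rho\|_{\mathcal A}\le Cmat^3\le t^2/32 .$$

*Step 1: a cutoff.* Fix a smooth function $\chi$ with $0\le\chi\le1$ and $\chi(1)=1$, supported in $[1/2,3/2]$ and symmetric about $1$. For $\tau\ge1$ let $\varphi_\tau$ be the centred normal density with variance $\tau^{-2}$, and put
$$w_\tau=\frac{\chi*\varphi_\tau}{(\chi*\varphi_\tau)(1)} .$$
The denominator is bounded below, and $\|\chi*\varphi_\tau-\chi\|_{C^2}\ll1/\tau$. Hence $\|(w_\tau-\chi)''\|_\infty\ll1/\tau$. Both $w_\tau$ and $\chi$ have value $1$ and derivative $0$ at the point $1$. Taylor's formula gives
$$\mathbb E|1-\chi(V)|\ll\delta,\qquad\mathbb E|w_\tau(V)-\chi(V)|\ll\delta/\tau .\tag{4}$$

Now let $\tau=\max(1,t)$ and $F_t(v)=e^{-t^2v/2}w_\tau(v)$. Completing the square gives
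$$e^{-t^2v/2}\varphi_\tau(v-u)=e^{-t^2u/2+t^4/(8\tau^2)}\,\varphi_\tau\big(v-u+t^2/(2\tau^2)\big).$$
For $u\ge1/2$ the exponential on the right is at most $e^{-t^2/8}$. So $F_t$ is a mixture of translates of $\varphi_\tau$, with total mass $O(e^{-t^2/8})$. Consequently
$$\|F_t\|_\infty+\|F_t''\|_\infty\ll\tau^3e^{-t^2/8},\tag{5}$$
and
$$F_t(v)=\int_{\mathbb R}\tilde F_t(y)e^{iyv}\,dy\quad\text{with}\quad|\tilde F_t(y)|\ll e^{-t^2/8-y^2/(2\tau^2)} .$$

*Step 2: removing the Riesz product.* Lemma 4 gives $e^{itS}w_\tau(V)=\Pi_{it}e^\rho F_t(V)$. Apply Lemma 6 with $g=e^\rho$ and $h=yV$. By (3) we have $3\eta\|h\|_{\mathcal A}\le|y|/4$. Therefore
$$\big|\mathbb E[(\Pi_{it}-1)e^\rho F_t(V)]\big|\ll mat\,e^{t^2/32-t^2/8}\int_{\mathbb R} e^{|y|/4-y^2/(2\tau^2)}dy\ll mat\,\tau e^{-t^2/16}.$$
Also $|e^\rho-1|\ll mat^3e^{t^2/32}$. With (5) this yields
$$\mathbb E[e^{itS}w_\tau(V)]=\mathbb EF_t(V)+O\big(mat\,e^{-t^2/20}\big).$$
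Put $\Xi(t)=\mathbb Ee^{itS}-e^{-t^2/2}$. Since $F_t(1)=e^{-t^2/2}$,
$$\Xi(t)=\mathbb E\big[e^{itS}(1-w_\tau(V))\big]+\mathbb EF_t(V)-F_t(1)+O\big(mat\,e^{-t^2/20}\big).$$

Because $\mathbb EV=1$, every $F\in C^2$ satisfies $|\mathbb EF(V)-F(1)|\le\delta\|F''\|_\infty$. For $1\le t\le T$, estimates (4) and (5) now give
$$\Xi(t)=\mathbb E\big[e^{itS}(1-\chi(V))\big]+O\big(\delta/t+mat\,e^{-t^2/20}\big).\tag{6}$$
For $0\le t\le1$ we have $\|(F_t-w_1)''\|_\infty\ll t^2$, since $w_1$ and its derivatives have Gaussian decay. In this range, therefore,
$$\Xi(t)=\mathbb E\big[(e^{itS}-1)(1-w_1(V))\big]+O(\delta t^2+mat).\tag{7}$$

*Step 3: inversion.* We use Esseen's smoothing lemma [6, XVI.3, Lemma 1]. It bounds the Kolmogorov distance to $\Phi$ by $O(1/T)$ plus twice the distance obtained after convolving both laws with the law whose characteristic function is $(1-|t|/T)_+$. By Fourier inversion,
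$$\sup_u|\mathbb P(S\le u)-\Phi(u)|\ll\frac1T+\sup_u\Big|\int_0^T\operatorname{Im}\big(e^{-itu}\Xi(t)\big)\Big(1-\frac tT\Big)\frac{dt}t\Big| .$$
The error terms in (6) and (7) contribute $O(\delta+ma)$.

The integrals $\int_{t_1}^{t_2}\sin(ty)(1-t/T)\,dt/t$ are bounded uniformly in $y\in\mathbb R$ and $0\le t_1\le t_2\le T$. By Fubini's theorem, the main terms contribute $O(\mathbb E|1-\chi(V)|+\mathbb E|1-w_1(V)|)$. This is $O(\delta)$ by (4). ∎

## 4. Proof of Theorem 1

### Preliminaries

Each map $x\mapsto M_nx$ preserves $\mathbb P$. With $C_0=\max(b,1/\log q)$, condition (1) gives, for $\lambda\ge1$,
$$|A_nj|\ge\lambda|A_{n'}j'|\quad\text{if }1\le|j|,|j'|\le G\text{ and }n-n'\ge C_0\log(2\lambda G).\tag{8}$$

Let $p_G$ be the Fejér mean of $f$, so that $\hat p_G(j)=\hat f(j)\prod_i(1-|j_i|/(G+1))_+$. Then
$$\|p_G\|_\infty\le\|f\|_\infty,\qquad\|p_G\|_{\mathcal A}\ll(\log2G)^d,\qquad\|f-p_G\|_2\ll G^{-1/2}.\tag{9}$$
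The last bound follows from Parseval's identity, because the multiplier differs from $1$ by at most $\sum_i\min(1,|j_i|/G)$.

Let $p$ be a real mean-zero polynomial of degree at most $G$, and let $I\subset[1,N]$ be an interval. Cut $I$ into consecutive blocks of length
$$W=\lceil C_0\log(2(m+1)G)\rceil,$$
the last block possibly being shorter. By (8), the sums $U_k$ of $p(M_nx)$ over the blocks are $m$-separated. For these sums,
$$V=\sum_{(n,n')\in\mathcal P}p(M_nx)p(M_{n'}x),\tag{10}$$
where $\mathcal P$ consists of the pairs lying in equal or adjacent blocks. Thus $|\mathcal P|\le3WN$, and $|n-n'|<2W$ on $\mathcal P$.

If each non-zero frequency occurs in at most $r$ of the polynomials $g_i$, then Cauchy–Schwarz and Parseval give
$$\operatorname{Var}\sum_ig_i\le r\sum_i\|g_i\|_2^2 .\tag{11}$$
In particular,
$$\operatorname{Var}V\le3WN\|p\|_\infty^4\,L(N,G).\tag{12}$$

In the rest of this section we may assume that $N$ is large.

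### Part (b)

Take $p=f$, $G=D$ and $I=[1,N]$, and divide the block sums by $\sigma_N$. Then $a\ll W/\sqrt N$ and, for $N\ge W$, we have $B\ll W\ll\log(m+1)$. So (3) holds for a sufficiently large constant $m$. Proposition 7 and (12) give the claim.

### Part (a)

Let $G$ be a power of $2$ with $N^3\le G<2N^3$. Put $p=p_G$ and $\sigma=\|S_N(p)\|_2$. By (9), $\|S_N(f)-S_N(p)\|_2\ll N^{-1/2}$. Hence $\sigma\gg\sqrt N$ and
$$\|S_N(f)/\sigma_N-S_N(p)/\sigma\|_2\ll1/N .$$
By Chebyshev's inequality at level $N^{-1/2}$, replacing $f$ by $p$ changes $\Delta_N$ by $O(N^{-1/2})$.

Take $m=\lceil(\log N)^{4d+3}\rceil$, so that $W\asymp\log N$. The block sums divided by $\sigma$ satisfy
$$a\ll(\log N)^{d+1}N^{-1/2},\qquad B\ll(\log N)^{2d+1}.$$
Thus (3) holds, and $ma\ll(\log N)^{5d+4}N^{-1/2}$. By Proposition 7, it remains to prove that the unnormalised function (10) satisfies
$$\operatorname{Var}V\ll N\mathcal L_N+N\log^2N .\tag{13}$$

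Write $p_{l,n}=p_{2^l}(M_nx)$ for $l\ge0$, and $p_{-1,n}=0$. Then
$$V=\sum_{l=0}^{\log_2G}\ \sum_{(n,n')\in\mathcal P}g_{l,n,n'},\qquad g_{l,n,n'}=p_{l,n}p_{l,n'}-p_{l-1,n}p_{l-1,n'} .$$
By (9), $\|g_{l,n,n'}\|_2^2\ll2^{-l}$. Fix $l$ and put $W_l=\lceil C_0\log(8\cdot2^l)\rceil\ll l+1$. Call a pair *near* if $|n-n'|<W_l$, and *far* otherwise.

There are $O(NW_l)$ near pairs. By (11), their sum has variance
$$\ll\min\{L(N,2^l),NW_l\}\,NW_l\,2^{-l}.$$
Use $L(N,2^l)\le2^{l/2}\mathcal L_N$ when $2^l\le N$, and the other entry of the minimum when $2^l>N$. The standard deviations then sum over $l$ to $O(\sqrt{N\mathcal L_N}+\sqrt N\log N)$.

Now let $n>n'$ be a far pair. By (8) with $\lambda=4$, each frequency $\nu=A_nj+A_{n'}j'$ of $g_{l,n,n'}$ satisfies $\frac34|A_nj|\le|\nu|\le\frac54|A_nj|$. By (8) again, $\nu$ determines the larger index up to $W_l$ choices. So $\nu$ occurs in $O(W_lW)$ far pairs of $\mathcal P$. By (11), their sum has variance $O(W_lW^2N2^{-l})$. These standard deviations sum over $l$ to $O(\sqrt N\log N)$.

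This proves (13) and Theorem 1. ∎

The same division into near and far pairs gives $L(N,G)\ll N\log2G$ for all $N$ and $G$. Hence $\mathcal L_N=o(N)$ whenever $L(N,G)=o(N)$ for every fixed $G$. This recovers the qualitative central limit theorem.

## 5. Proof of Theorem 2

### A maximal inequality

The next lemma follows the method of Takahashi [12] and Philipp [10]. It needs no Diophantine condition.

**Lemma 8.** *Let $g\in\mathcal F$, $n\ge2$ and $u\ge1$. Let $I$ be an interval of at most $n$ positive integers. Then $\|S_I(g)\|_2^2\le C\|g\|_2\,n$, and*
$$\mathbb P\Big(\max_J|S_J(g)|>C\big(\sqrt{\|g\|_2\,nu}+u\log^5n\big)\Big)\le e^{-u}+n^{-2d-2},$$
*where $J$ ranges over the subintervals of $I$. The constant $C$ depends only on $d,q,b$ and an upper bound for $\|g\|_{\mathcal F}$.*

*Proof.* Let $h$ be a real mean-zero polynomial of degree at most $2^l$. Split $J$ into $W_l$ residue classes, with $W_l$ as in Section 4. For each class $J'$ and each polynomial $P$ of degree at most $2^{l+1}$, (8) with $\lambda=2$ gives
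$$\mathbb E\prod_{k\in J'}P(M_kx)=(\mathbb EP)^{|J'|}.$$
Apply Hölder's inequality over the classes, and use $e^y\le1+y+y^2$ for $|y|\le1$. For real $z$ this gives
$$\log\mathbb Ee^{zS_J(h)}\le W_lz^2\|h\|_2^2|J|\qquad\text{if }|z|W_l\|h\|_\infty\le1 .$$

Let $p_G$ be the Fejér means of $g$. Put $h_0=p_1$ and $h_l=p_{2^l}-p_{2^{l-1}}$. Then $\|h_l\|_\infty\ll1$ and $\|h_l\|_2^2\ll\|g\|_22^{-l/2}$. Hölder's inequality with exponents $2(l+1)^2$ gives, for $G$ a power of $2$,
$$\log\mathbb Ee^{zS_J(p_G)}\le Cz^2\|g\|_2|J|\qquad\text{if }|z|\le c(\log2G)^{-3}.$$
Letting $z\to0$ and then $G\to\infty$ proves the variance bound.

Next take $G$ comparable to a large fixed power of $n$. By (9) and Markov's inequality, $\sum_{k\in I}|g-p_G|(M_kx)\le1$ outside a set of measure $n^{-2d-2}$. The exponential bound gives
$$\mathbb P\Big(|S_J(p_G)|>C\big(\sqrt{\|g\|_2|J|v}+v\log^3n\big)\Big)\le2e^{-v}.$$
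Bisect $I$ repeatedly. Apply this bound with $v=u+2i+2$ to the at most $2^i$ intervals of depth $i$, for $0\le i\le\lceil\log_2n\rceil$. The exceptional probabilities sum to at most $e^{-u}$. Every subinterval of $I$ is a disjoint union of at most two intervals of each depth. Summing the thresholds proves the lemma. ∎

Take $n=2^k$ and $u=2\log k$. The Borel–Cantelli lemma gives
$$\limsup|S_N(g)|/\phi_N\ll\|g\|_2^{1/2}\quad\text{a.e.}\tag{14}$$
We also have, for every $f\in\mathcal F$,
$$(Z)\ \Longrightarrow\ \sigma_N^2/N\to\|f\|_2^2.\tag{15}$$
For polynomials this holds because only $o(N)$ off-diagonal covariances are non-zero. The variance bound of Lemma 8 extends it to $\mathcal F$.

### The size of the quadratic variation

Fix $f\in\mathcal F$ and a Fejér mean $p=p_G$. Form the blocks of Section 4 with $m=2$, so that $W$ is a constant.

**Lemma 9.** *There is $\Lambda=\Lambda(d,q,b,\|f\|_{\mathcal F})$, independent of $G$, such that for every $\varepsilon>0$*
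$$\mathbb P\big(V>(\Lambda+\varepsilon)N\big)=O_{G,\varepsilon}(1/N).$$
*In the setting of Theorem 2(b) one may take $\Lambda=D\|f\|_2^2$.*

*Proof.* Let $\ell_n=\min_{1\le|j|\le2G}|A_nj|$ and $\theta=\min\{\frac12,\frac{q-1}{q+1}\}$. Expand (10) into terms $\hat p(j)\hat p(j')e_\nu$ with $\nu=A_nj+A_{n'}j'$. Call a term *resonant* if $|\nu|<\theta\min(\ell_n,\ell_{n'})$.

A non-resonant term satisfies
$$\theta\min(\ell_n,\ell_{n'})\le|\nu|\le|A_nj|+|A_{n'}j'|,\qquad|n-n'|<2W.$$
By (8), each $\nu$ arises from $O_G(1)$ such terms. Their sum therefore has squared $L^2$ norm $O_G(N)$. By Chebyshev's inequality, it suffices to show that the absolute values of the resonant coefficients sum to at most $\Lambda N$.

Fix $n,n'$. In a resonant term, each of $j,j'$ determines the other (compare [9, Lemma 2.4]). Indeed, two partners $j',j''$ of $j$ would satisfy $|A_{n'}(j'-j'')|<\ell_{n'}$. Moreover, (8) with $\lambda=2$ forces $\max(|j|,|j'|)\ge\frac14e^{|n-n'|/C_0}$.

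Since $\sum_{|j|\ge X}|\hat f(j)|^2\ll1/X$, Cauchy–Schwarz bounds the contribution of the pair $n,n'$ by $Ce^{-|n-n'|/(2C_0)}$, with $C$ independent of $G$. Summing over the pairs proves the first claim.

In the setting of Theorem 2(b) we have $\ell_n=M_n$, and resonance forces $jj'<0$. Given $n,j,j'$, at most one $n'$ is resonant. For two values $n'<n''$ would give $M_{n''}-M_{n'}<\theta(M_{n''}+M_{n'})$, contradicting $M_{n''}\ge qM_{n'}$. The resonant coefficients therefore have absolute sum at most
$$2N\Big(\sum_{j=1}^D|\hat f(j)|\Big)^2\le ND\|f\|_2^2 .\qquad∎$$

### Upper and lower bounds

**Proposition 10.** *Let $f\in\mathcal F$, and assume $(L_\gamma)$ with $0<\gamma<1$. Put $s_N=\max\{\sigma_N^2/N,(1-\gamma)\Lambda\}$. Then, almost everywhere:*

*(i) $\limsup\,(S_N/\phi_N-\sqrt{s_N})\le0$;*

*(ii) $\limsup\,(S_N/\phi_N-\sigma_N/\sqrt N)\ge0$, provided that $\liminf\sigma_N^2/N>0$.*

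*Proof.* By Lemma 8 and (14), replacing $f$ by $p_G$ changes $\sigma_N/\sqrt N$, and asymptotically also $S_N/\phi_N$, by $O(G^{-1/4})$. Since $\Lambda$ does not depend on $G$, it suffices to treat a fixed $p=p_G$. Implied constants may now depend on $G$ and on a fixed small $\varepsilon>0$.

We use a change of measure of Cramér type. Let $I\subset[1,N]$ be an interval, let $S=S_I(p)$, and let $z=O(\phi_N/N)$ be real. For large $N$, Lemma 4 shows that $d\mathbb P_z=\Pi_z\,d\mathbb P$ is a probability measure and that, uniformly in $x$,
$$\log\Pi_z=zS-z^2V/2+o(1).\tag{16}$$
We have $\|V\|_{\mathcal A}\ll N$. Lemma 6 with $h=0$, together with (12), gives
$$\mathbb E[\Pi_z(V-\mathbb EV)^2]\le\operatorname{Var}V+O(|z|N^2)\ll N^2(\log N)^{-\gamma}.\tag{17}$$

**(i)** Take $I=[1,N]$ and put
$$v_1=\sigma_N^2/N+\varepsilon,\qquad v_2=\Lambda+\varepsilon,\qquad s=s_N+2\varepsilon,\qquad u=\sqrt s\,\phi_N.$$
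For $v\in\{v_1,v_2\}$ and $z=u/(vN)$, formula (16) gives
$$\Pi_z\gg(\log N)^{s/v}\quad\text{on }\{S\ge u,\ V\le vN\}.$$

Split the event $\{S\ge u\}$ into three parts. On $\{V\le v_1N\}$ use this bound with $v=v_1$. On $\{v_1N<V\le v_2N\}$ use it with $v=v_2$, noting that $\mathbb P_z(V>v_1N)\ll(\log N)^{-\gamma}$ by (17). On $\{V>v_2N\}$ use Lemma 9. The result is
$$\mathbb P(S\ge u)\ll(\log N)^{-s/v_1}+(\log N)^{-s/v_2-\gamma}+1/N .$$
Now $s\ge v_1+\varepsilon$ and $s\ge(1-\gamma)v_2+\varepsilon$, while $v_1$ and $v_2$ are bounded. Hence $\mathbb P(S\ge u)\ll(\log N)^{-1-c}$ for some $c>0$. This is summable along $N_k=\lfloor(1+\varepsilon)^k\rfloor$.

Apply Lemma 8 to $(N_k,N_{k+1}]$ with parameter $2\log k$. Almost surely, for large $k$ and $N_k\le N\le N_{k+1}$,
$$|S_N-S_{N_k}|\le C\sqrt\varepsilon\,\phi_{N_k},\qquad|\sigma_N-\sigma_{N_k}|\le C\sqrt{\varepsilon N_k},$$
with $C$ independent of $\varepsilon$. Apply the Borel–Cantelli lemma and let $\varepsilon\to0$.

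**(ii)** Now take $N=N_k=k!$ and $I=(2N_{k-1},N_k]$. Then $\log\log N_k\sim\log k$, and $\sigma:=\|S\|_2\sim\sigma_{N_k}$ by Lemma 8. Put $z=(1-\varepsilon)\sqrt{2\log k}/\sigma$.

By (17), $V/\sigma^2\to1$ in $\mathbb P_z$-probability. For fixed real $\alpha\ne0$, the ratio $\Pi_{(1+\alpha)z}/\Pi_z$ has $\mathbb P_z$-mean $1$. By (16) and Markov's inequality,
$$\alpha z(S-zV)-\alpha^2z^2V/2\le\alpha^2z^2\sigma^2$$
with $\mathbb P_z$-probability tending to $1$. Taking small $\alpha$ of both signs shows that $S/(z\sigma^2)\to1$ in $\mathbb P_z$-probability. Then (16) gives $\log\Pi_z/\log k\to(1-\varepsilon)^2$ in the same sense. Hence the events
$$E_k=\big\{S\ge(1-2\varepsilon)\sigma\sqrt{2\log k},\ \ \Pi_z\le k\big\}$$
satisfy $\mathbb P_z(E_k)\to1$.

Let $R_k$ be the least power of $2$ with $R_k\ge N_k\max_{n\le N_k}\|A_n\|$. Let $\mathcal G_k$ be the $\sigma$-field generated by the dyadic cubes of side $1/R_k$. By 2-separation and (1), every non-zero frequency $\nu$ of $\Pi_z$ satisfies, for large $k$,
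$$|\nu|\ge\tfrac12q^{N_{k-1}}\max_{n\le N_{k-1}}\|A_n\| .$$
Thus $|\mathbb E(e_\nu\mid\mathcal G_{k-1})|\le R_{k-1}/|\nu|\le4N_{k-1}q^{-N_{k-1}}$. On the other hand, $\log\|\Pi_z\|_{\mathcal A}\ll|z|N_k=o(N_{k-1})$. So $\mathbb E(\Pi_z\mid\mathcal G_{k-1})\to1$ uniformly, and
$$Y_k:=\mathbb E(\Pi_z1_{E_k}\mid\mathcal G_{k-1})\to1\quad\text{in }L^1 .$$
It follows that $(\log n)^{-1}\sum_{k_0\le k\le n}Y_k/k\to1$ in $L^1$, for any large fixed $k_0$. Since $Y_k\ge0$, the series $\sum Y_k/k$ diverges almost everywhere.

Let $E_k'\in\mathcal G_k$ be the union of the cubes that meet $E_k$. Then $\mathbb P(E_k'\mid\mathcal G_{k-1})\ge Y_k/k$. By Lévy's conditional Borel–Cantelli lemma, almost every $x$ lies in infinitely many $E_k'$.

The function $S$ varies by $O(1)$ on each cube. Also $S_{N_k}-S=S_{2N_{k-1}}=o(\phi_{N_k})$ a.e., by (14). Letting $\varepsilon\to0$ proves (ii). ∎

### Deduction of Theorem 2

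For (a), choose $\gamma\in(0,1)$ with $(1-\gamma)\Lambda\le c_0$, and apply Proposition 10 to $\pm f$. For (b), apply it to $\pm f$ with $\Lambda=D\|f\|_2^2$, and use (15).

For (c), put $f_\Omega=1_\Omega-\mathbb P(\Omega)$ for each axis-parallel box $\Omega\subset[0,1)^d$. Then $\|f_\Omega\|_{\mathcal F}\le2$ and $\|f_\Omega\|_2\le1/2$, and one value of $\Lambda$ serves for all boxes. Choose $\gamma\in(0,1)$ with $(1-\gamma)\Lambda\le1/4$. Proposition 10 and (15) give
$$\limsup|S_N(f_\Omega)|/\phi_N\le1/2\quad\text{a.e.},$$
with equality for $\Omega=[0,\frac12)\times[0,1)^{d-1}$. It remains to make the upper bound uniform in $\Omega$.

Let $2^{k-1}<N\le2^k$. Inner and outer approximation shows that restricting to boxes with vertices in $2^{-k}\mathbb Z^d$ changes $\sup_\Omega|S_N(f_\Omega)|$ by $O(1)$. For such a box, form $\Omega_h$ by rounding its endpoints down to multiples of $2^{-h}$.

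For each $h\le k$ there are $O(2^{2dh})$ functions $f_{\Omega_h}-f_{\Omega_{h-1}}$, each of $L^2$ norm $O(2^{-h/2})$. Apply Lemma 8 to all of them, with $n=2^k$ and $u=2\log k+2dh$. The exceptional probabilities are summable over $h$ and $k$. Hence, for each fixed $h_0$,
$$\limsup_{N\to\infty}\ \sup_\Omega|S_N(f_\Omega-f_{\Omega_{h_0}})|/\phi_N\ll2^{-h_0/4}\quad\text{a.e.},$$
where the supremum is over these grid boxes. There are only finitely many boxes $\Omega_{h_0}$. Letting $h_0\to\infty$ proves (c). ∎

## 6. Proof of Theorem 3

The construction adapts an idea from [3], which spreads the Erdős–Fortet example over many different additive shifts.

### The sequences

Fix a finite set $H\subset\mathbb N$, an integer $\Theta\ge2$, and integers $1\le g_r\le\Theta^r$. Put $B_i=2^{2^i}$ and $c_r=B_{\Theta^r}$. For $r\ge r_0$, *stage* $r$ consists of the $T_r=\Theta^{r+1}-\Theta^r-1$ *clusters*
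$$\{hB_i+s_ic_r:h\in H\},\qquad\Theta^r<i<\Theta^{r+1}.$$
Here $s_i$ runs cyclically through the $g_r$ smallest primes exceeding $g_r$. By Chebyshev's estimates $s_i\ll g_r\log2g_r$, and so $s_ic_r\ll i^2B_i^{1/2}$.

For large $r_0$, these numbers in increasing order form a Hadamard sequence $(m_n)$. The matrices $M_n=m_n\mathrm{Id}$ then satisfy the gap condition of [9]. We claim that, for $G\le dN$,
$$L_0(N,G)\ll\log^2N,\qquad L(N,G)\ll\log^2N+\max_{\Theta^r\ll N}\frac{\Theta^r}{g_r}\Big(1+\frac{\log2G}{\log(g_r+1)}\Big).\tag{18}$$

Suppose that $m_nj+m_{n'}j'=\nu$. Let $n,n'\le N$ lie in clusters $i\ge i'$ and correspond to $h,h'\in H$. Let $r$ be the stage of $i$. There are $O(\log^2N)$ pairs with $i\le\log N$. For all other pairs, $B_i$ and $c_r$ exceed any fixed power of $N$ once $N$ is large, and
$$\nu=tB_i+O(N^3B_i^{1/2}),\qquad t=\begin{cases}hj,&i'<i,\\hj+h'j',&i'=i.\end{cases}$$

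*Case $t\ne0$.* Then $B_i/2\le|\nu|\ll NB_i$, so $\nu$ is non-zero and determines $i$ and $t$. There are $O(1)$ pairs with $i'=i$. If $i'<i$, there are $O(1)$ choices of $(n,j)$. Each determines $m_{n'}j'$, which leaves $O(\log N)$ choices of $n'$.

*Case $t=0$.* Then $i'=i$ and $\nu=(j+j')s_ic_r$. If $\nu=0$, this forces $h=h'$ and so $n=n'$. Otherwise $c_r\le|\nu|\ll N^3c_r$, which determines $r$. A non-zero coordinate of $\nu/c_r$ is a prime times an integer of modulus at most $2G$. It therefore has at most $1+\log(2G)/\log(g_r+1)$ prime factors exceeding $g_r$. Each of these equals $s_i$ for $O(\Theta^r/g_r)$ clusters of stage $r$. This proves (18).

### An independent model

Form $y_i$ from the binary digits of $x_1$ in positions $2^i+1,\dots,2^{i+1}$, followed by fresh random digits. The $y_i$ are independent and uniform on $[0,1)$, and $|\{B_ix_1\}-y_i|\le1/B_i$.

Regard $f$ as a function of one variable, and put
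$$u_r=y_{\Theta^r},\qquad\Psi(y,u)=\sum_{h\in H}f(hy+u),\qquad v(u)=\int_0^1\Psi(y,u)^2\,dy .$$
The sum of $f(m_nx_1)$ over cluster $i$ of stage $r$ equals
$$\Psi(y_i,s_iu_r)+O(1/B_i+s_i/c_r).$$
The sum of all these errors is finite, and it tends to $0$ as $r_0\to\infty$. Conditionally on $(u_r)$, the variables $\Psi(y_i,s_iu_r)$ are independent, centred and uniformly bounded, with variances $v(s_iu_r)$.

### Part (a)

Take $\Theta=2$ and $g_r=\lceil2^{(1-\beta)r}\rceil$. Then (18) gives $L(N,dN)\ll N^\beta$ and $(Z)$. Hence $\sigma_N^2\sim N$ by (15).

*Suppose $\beta\le1/2$.* Take $H=\{1\}$, so that $\sigma_N^2=N$. The variables $f(y_i+s_iu_r)$ are i.i.d. and non-lattice, with variance $1$ and third moment $3/4$. By the one-term Edgeworth expansion [6, XVI.4, Theorem 1], their normalised sum has Kolmogorov distance $(c_1+o(1))N^{-1/2}$ from $\Phi$. Here $c_1>0$ does not depend on $r_0$. Choose $r_0$ so that the total coupling error is less than $c_1/2$. Then $\Delta_N\gg N^{-1/2}$.

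*Suppose $\beta>1/2$.* Take $H=\{1,2\}$, so that $v(u)=2+\cos2\pi u$. Let $X$ be the sum of the first $\lfloor N/2\rfloor$ variables $\Psi(y_i,s_iu_r)$, normalised to have variance $1$. Then $\|X-S_N/\sigma_N\|_2\ll N^{-1/2}$.

The conditional variance $Y$ of $X$ given $(u_r)$ lies in $[1/2,3/2]$ and has mean $1$. If $r$ is the last complete stage, orthogonality and Cauchy–Schwarz give
$$\operatorname{Var}Y\gg\frac{T_r^2}{g_rN^2}\gg N^{\beta-1}.$$

Let $\psi(t)=e^{-t^2/2}$. Its mean under the centred normal law of variance $y$ is $(1+y)^{-1/2}$, a uniformly convex function on $[1/2,3/2]$. Lindeberg's replacement argument, applied conditionally on $(u_r)$, gives
$$\mathbb E\psi(S_N/\sigma_N)=\mathbb E(1+Y)^{-1/2}+O(N^{-1/2})\ge2^{-1/2}+cN^{\beta-1}-O(N^{-1/2}).$$
Integration by parts gives $|\mathbb E\psi(S_N/\sigma_N)-2^{-1/2}|\le2\Delta_N$. Hence $\Delta_N\gg N^{\beta-1}$.

### Part (b)

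Take $g_r=\lceil r^\gamma\rceil$. Then (18) gives $(L_\gamma)$ and the bound on $L_0$. For a large integer $k$, let
$$H=\Big\{\prod_{p\le D\text{ prime}}p^{a_p}:0\le a_p<k\Big\}.$$
Then $|H|=k^{\pi(D)}$, and the products $jh$ with $1\le j\le D$ and $h\in H$ take at most $(k+D)^{\pi(D)}$ values. By Cauchy–Schwarz,
$$v(0)=\frac12\sum_{l\ge1}\#\{(j,h):jh=l\}^2\ge\frac{D^2|H|^2}{2(k+D)^{\pi(D)}} .$$
Fix a small $\varepsilon>0$, and recall that $\|f\|_2^2=D/2$. For large $k$ we obtain
$$v(u)>w:=(1-\varepsilon)D|H|\,\|f\|_2^2$$
on some interval $[0,u_*]$ with $u_*>0$.

With probability $r^{-\gamma-o(1)}$, we have $s_iu_r\le u_*$ for every $i$ in stage $r$. Given such a value of $u_r$, the stage sum $X_r=\sum_i\Psi(y_i,s_iu_r)$ has variance at least $wT_r$. The classical Berry–Esseen theorem applies conditionally, with error $O(T_r^{-1/2})$, which is exponentially small in $r$. Therefore
$$\mathbb P\Big(X_r\ge\sqrt{2(1-\gamma-\varepsilon)wT_r\log r}\Big)\ge r^{-\gamma-(1-\gamma-\varepsilon)-o(1)}=r^{-1+\varepsilon-o(1)}.$$
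The $X_r$ are independent, so almost surely infinitely many of these events occur.

Let $N_r$ be the number of terms up to the end of stage $r$. Then
$$X_r=S_{N_r}-S_{N_{r-1}}+O(1),\quad N_{r-1}\sim N_r/\Theta,\quad|H|T_r\sim(1-1/\Theta)N_r,\quad\log\log N_r\sim\log r .$$
It follows that, almost everywhere,
$$(1+\Theta^{-1/2})\limsup_{N\to\infty}\frac{|S_N|}{\phi_N}\ge\|f\|_2\sqrt{(1-\gamma-\varepsilon)(1-\varepsilon)(1-1/\Theta)D}.$$
Choosing $\varepsilon$ small and $\Theta$ large completes the proof. ∎
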